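# Linear Axiomatization Beyond Open Properties: Completeness and Schanuel's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian and Platzer proved that the linear fragment of differential dynamic logic (dL) is complete for open safety and liveness properties of linear differential equations, with compact initial sets and bounded time horizons. This article drops the topological hypotheses and lets quantifiers and modalities nest freely. A formula with bounded horizons is shown to have a *bounded proof*, one built from derived axioms about bounded time only, exactly when it survives every infinitesimal additive drift of the exponential function. It follows that every valid formula with bounded horizons has a bounded proof if and only if Schanuel's conjecture holds. Without any conjecture, completeness is obtained for nested open properties, for arbitrary formulas on sufficiently short horizons, and for arbitrary safety properties of planar and triangular systems.

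## 1 Introduction

A claim about an ordinary differential equation (ODE) is easiest to trust when it comes with a proof that a small kernel can check. The logic dL [16] supplies such proofs, and its completeness theorems say which true claims are guaranteed to have one. For linear ODEs, Qian and Platzer [20] recently showed that linear real arithmetic (LRA) suffices. Every valid formula

$$C(x)\land t=0\to[x'=Ax,\ t'=1\ \&\ t\le T]\,O(x), \tag{1}$$

and every valid liveness counterpart, is provable in the linear fragment of dL, provided that the LRA formulas $C$ and $O$ define a compact and an open set. Their theorem has three limitations.

1. The postcondition must be open. This excludes trajectories that touch the boundary of the safe set or have to hit a hyperplane.
2. The initial set must be compact. This excludes unbounded symbolic parameters.
3. There is a single modality, in a fixed position.

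The natural goal is completeness for *all* formulas with bounded horizons. As observed in [17], this would decide the bounded continuous Skolem problem, whose decidability is known only under Schanuel's conjecture [4]:

> **(SC)** If $z_1,\dots,z_n\in\mathbb C$ are linearly independent over $\mathbb Q$, then $\operatorname{trdeg}_{\mathbb Q}\mathbb Q(z_1,\dots,z_n,e^{z_1},\dots,e^{z_n})\ge n$.

The main contribution of this article is that SC is exactly what is needed. The results concern *bounded proofs*. These use six schemata that are derivable in the linear fragment and mention only bounded horizons.

- **Exact characterization** (Theorem 5). A formula with bounded horizons has a bounded proof if and only if it holds in all *drift models*. These are non-archimedean fields whose exponential is perturbed by an infinitesimal additive map. No conjecture is assumed.
- **Full completeness** (Theorem 16). All valid formulas with bounded horizons have bounded proofs if and only if SC holds.
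- **Unconditional completeness** (Theorems 18–20). Bounded proofs are complete for nested open properties, which include those of [20]. They are also complete, with no topological hypothesis, for every formula on sufficiently short horizons and for safety of planar and triangular systems on every horizon.

Full completeness is thus not established unconditionally. For bounded proofs, doing so would prove SC. The implication from completeness to SC is claimed only for bounded proofs, and not for derivations that apply real induction to statements about unbounded time. All positive results apply to the linear calculus of [20].

## 2 Differential Dynamic Logic

### 2.1 Syntax and Semantics

Terms of the linear fragment are affine with rational coefficients. For $A\in\mathbb Q^{n\times n}$, write $\alpha_A$ for the ODE $x'=Ax,\ t'=1$. The formula $[\alpha_A\,\&\,Q]\psi$ says that $\psi$ holds after every evolution that stays in $Q$, and $\langle\alpha_A\,\&\,Q\rangle\psi$ says that it holds after some such evolution. A formula is *valid* if it is true in all real states.

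**Definition 1 (Bounded Formulas).** Bounded formulas are built from LRA atoms by connectives, quantifiers, and the constructs

$$t=0\to[\alpha_A\,\&\,Q\land t\le T]\psi,\qquad t=0\land\langle\alpha_A\,\&\,Q\land t\le T\rangle\psi,$$

where $T\in\mathbb Q^+$, $Q\in\mathrm{LRA}$, and $\psi$ is bounded.

The guard $t=0$ makes $T$ a bound on the duration. Up to propositional equivalence, (1) and its liveness counterpart are bounded.

### 2.2 Proof Calculus

The *linear calculus* consists of first-order reasoning, LRA, the linear instances of the axioms in [20, Appendix A], and the differential induction rule dI [19]. As in [17], schemata may be instantiated with modal formulas. The ghost axiom DG is read vectorially, and right-hand sides may be affine, as they are for clocks. We also use [20, Theorem 1]: every valid invariance formula $I\to[\alpha]I$ with $I\in\mathrm{LRA}$ is provable in this calculus.

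For fresh $x,t$, define

$$\mathrm{Fl}_{A,T}(u,s,v)\equiv\exists x\,\exists t\,\big(x=u\land t=0\land\langle\alpha_A\,\&\,t\le T\rangle(x=v\land t=s)\big).$$

In the following schemata, times range over $[0,T]$, and $z(s)$ abbreviates $(\Phi_A(u,s),s)$.

- **(Fun)** $\mathrm{Fl}_{A,T}$ is the graph of a function $v=\Phi_A(u,s)$, defined exactly for $0\le s\le T$. The functions for different $T$ agree, and $\Phi_A(u,0)=u$.
- **(Prod)** $\Phi_{A_1\oplus A_2}((u_1,u_2),s)=(\Phi_{A_1}(u_1,s),\Phi_{A_2}(u_2,s))$.
- **(Ct)** $\Phi_A(u,s)$ is continuous in $s$.
- **(Mon)** Let $e(x,t)$ be a term with Lie derivative $\dot e$ along $\alpha_A$. If $r\le s$ and $\dot e(z(r'))\ge0$ for all $r'\in[r,s]$, then $e(z(r))\le e(z(s))$.
- **(Sup)** Every nonempty set that is bounded above, and definable with parameters from LRA and the predicates $\mathrm{Fl}$, has a supremum.
- **(Sol)** If $x=u$ and $t=0$, then

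$$[\alpha_A\,\&\,Q\land t\le T]\psi\ \leftrightarrow\ \forall s\in[0,T]\,\big((\forall r\in[0,s]\ Q(z(r)))\to\psi(z(s))\big).$$

**Definition 2 (Bounded Proofs).** A bounded proof of a bounded formula first rewrites its modalities, innermost first, by (Sol) and its dual. It then derives the result in first-order logic from LRA and the other five schemata, treating the $\mathrm{Fl}_{A,T}$ as predicate symbols.

**Proposition 3 (Derivability).** *All six schemata are derivable in the linear calculus. Hence every bounded proof expands to a proof in that calculus.*

The derivations are in Appendix A.

## 3 Exact Axiomatization

For a real closed field $N$, put $K=N[i]$. An element of $K$ is *finite* if its modulus is bounded by an integer. It then has a standard part $\operatorname{st}z\in\mathbb C$. Write $\mathfrak m$ for the infinitesimals of $N$, and $z\approx w$ if $z-w$ is infinitesimal. The expansion $\mathbb R_{\rm an}$ of the real field by all restricted analytic functions is o-minimal [5]. *Transfer* refers to its elementary extensions.

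**Definition 4 (E-fields and Drift Models).** An *E-field* is a real closed field $N$ with a homomorphism $E$ from the additive group of finite elements of $K$ to $K^\times$, such that $E(\bar z)=\overline{E(z)}$ and $(E(z)-1)/z\to1$ as $z\to0$. It is regarded as a first-order structure by restricting $E$ to the unit disc.

Let $R\succeq\mathbb R_{\rm an}$, and let $\delta:\mathbb C\to\mathfrak m+i\mathfrak m$ be additive with $\delta(\bar a)=\overline{\delta(a)}$. The *drift model* $(R,E_\delta)$ is the E-field with

$$E_\delta(z)=\exp\big(z+\delta(\operatorname{st}z)\big).$$

The drift is constant on each infinitesimal neighborhood. Thus $E_\delta'=E_\delta$ holds exactly, and $E_\delta=\exp$ on infinitesimals.

In any E-field, let $X$ be a matrix with finite entries, and let $\pi_\lambda$ be the projections onto its generalized eigenspaces. Put

$$E(X)=\sum_\lambda E(\lambda)\sum_{k\ge0}\frac{(X-\lambda)^k}{k!}\,\pi_\lambda . \tag{2}$$

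The inner sums are finite. This map is definable on each ball of integer radius, and it commutes with conjugation, similarity and block-diagonal sums. By Hermite interpolation, $E(X)=p(X)$ for a polynomial $p$ that depends only on the characteristic polynomial of $X$. Bounded formulas are interpreted in an E-field through (Sol), with $\Phi_A(u,s)=E(sA)u$.

**Theorem 5 (Completeness for Drift Models).** *A bounded formula has a bounded proof if and only if it is true at all states of all drift models.*

The proof has two parts. The first recovers multiplication from linear flows and is given in Appendix B. Call an ordered structure *definably complete* if every nonempty definable set that is bounded above has a supremum.

**Proposition 6 (Models of the Axioms).** *The models of LRA, (Fun), (Prod), (Ct), (Mon) and (Sup) are exactly the definably complete E-fields, with $\Phi_A(u,s)=E(sA)u$. Multiplication and the restriction of $E$ are defined by the same bounded formulas in all of them.*

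In particular, bounded proofs gain no power from further bounded axioms that hold in all definably complete E-fields, such as Taylor estimates. The second part occupies the rest of this section.

**Theorem 7 (Classification).**

*(a) Every drift model is o-minimal, and hence definably complete.*

*(b) For every definably complete E-field $N$ and finite tuple $c$ in $N$, there are a drift model $R$ and a tuple $c'$ with $(N,c)\equiv(R,c')$.*

We freely use the intermediate value, extreme value and mean value theorems in definably complete structures [14]. We also use three published results.

- **(F1)** [2, Theorem 3]. Let $\Delta$ be a set of derivations of a field of characteristic 0, with common constants $L_0$. Suppose $w_j\ne0$ and $Dw_j=w_jDa_j$ for all $D\in\Delta$ and $j\le n$. If the $a_j$ are $\mathbb Q$-linearly independent modulo $L_0$, then $\operatorname{trdeg}_{L_0}L_0(a,w)\ge n+\operatorname{rank}(Da_j)_{D,j}$.
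- **(F2)** [8, 9]. A definably complete expansion of an ordered field by a Pfaffian chain of total smooth functions is o-minimal.
- **(F3)** [15, Section 2]. In an o-minimal expansion of $N$, a definable $K$-differentiable function on a disc in $K$ vanishes identically if its Taylor series at the center is zero.

### 3.1 A Weierstrass System

**Definition 8 (Presentations).** A *presentation* is a system

$$F(x,y)=P\big(x,y,\exp X(x,y)\big)=0$$

with as many equations as unknowns $y$, where $P$ and the square matrix $X$ have real polynomial entries. We require that $X(0,0)$ is nilpotent, $F(0,0)=0$, and $\partial_yF(0,0)$ is invertible. Let $y(x)$ be the analytic solution with $y(0)=0$. The set $W_n$ consists of the germs at $0\in\mathbb R^n$ of the form $G(x,y(x))$, for a presentation and a real polynomial $G$.

**Lemma 9 (Weierstrass Division).** *The $W_n$ are Noetherian local rings. The family $W$ contains $\exp,\cos,\sin$ and is closed under composition, implicit functions, Weierstrass preparation and Weierstrass division.*

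*Proof.* Presentations can be combined by listing their equations and taking the block-diagonal sum of their matrices. This gives sums and products. It also gives compositions, after substituting $G(x,y)$ for the input variables of the outer presentation. For implicit functions, append the equations $G=0$ and treat the corresponding inputs as unknowns. The new Jacobian is invertible by the Schur complement formula. In particular, inverses of nonvanishing germs lie in $W$. The matrix $X=\begin{pmatrix}x_1&-x_2\\x_2&x_1\end{pmatrix}$ yields $\exp,\cos,\sin$.

Let $f(x,z)=G(x,z,y(x,z))\in W$ and $p_u(z)=z^d+\sum_{j<d}u_jz^j$. Classical division of convergent series gives

$$f=q(x,u,z)\,p_u(z)+\sum_{j<d}r_j(x,u)z^j. \tag{3}$$

Likewise, $y$ has a remainder $\sum_{j<d}Y_j(x,u)z^j$. Reduction modulo $p_u$ is a continuous algebra homomorphism, so $F(x,z,\sum Y_jz^j)=0$ in $\mathbb R[z]/(p_u)$.

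Represent this algebra by replacing $z$ with the companion matrix of $p_u$. Then $X$ becomes a larger matrix $\hat X$, polynomial in $(x,u,Y)$, and the equations become polynomial in $x,u,Y$ and $\exp\hat X$. At $x=0$, $u=0$, $Y=Y(0)$, the element $z$ is nilpotent. Modulo $z$, the matrices $X$ and $\partial_yF$ reduce to their values at the origin. Hence $\hat X$ is nilpotent there, and the Jacobian in $Y$, which is multiplication by $\partial_yF$, is invertible. After translating $Y$ by $Y(0)$ we have a presentation. Each $r_j$ is a polynomial in $(x,u,Y)$, so $r_j\in W$.

The remainder of $f$ modulo $(z-v)p_u(z)$ has $z^d$-coefficient $q(x,u,v)$. Thus $q\in W$ as well.

Suppose $f(0,z)$ has order $d$. Then $r(0,0)=0$ and $q(0)\ne0$. Differentiating (3) shows that $\partial_ur(0,0)$ is triangular with diagonal entries $-q(0)$. Solving $r(x,u(x))=0$ gives the preparation $f=q\,p_{u(x)}$ within $W$. Substituting $u(x)$ into (3) for another dividend gives division by $f$. Noetherianity follows by the usual induction on $n$. ∎

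### 3.2 Regular E-fields

Write $F^E$ for a presentation with $\exp$ replaced by $E$.

**Definition 10 (Regularity).** An E-field $N$ with a chosen subfield $\mathbb R\subseteq N$ is *regular* if every presentation has the following property. For all sufficiently small real $\rho'>0$ there is a real $\rho>0$ such that, for each $x$ over $N$ with $|x|\le\rho$:

1. $F^E(x,y)=0$ has exactly one solution over $N$ with $|y|\le\rho'$.
2. This solution satisfies $G(x,y)=0$ for every real polynomial $G$ with $G(x,y(x))\equiv0$.

Regularity passes to elementary extensions, because the radii are real. The subfield $\mathbb R$ need not be closed under $E$.

**Lemma 11 (Definable Completeness Implies Regularity).** *A definably complete E-field is regular for every choice of subfield $\mathbb R$. Moreover, $E(a)\approx e^a$ for $a\in\mathbb C$.*

*Proof.* By (2), $Z(s)=E(sX)$ solves $Z'=XZ$. For $\mu=\max_{[0,1]}|Z|$, the mean value theorem gives $\mu\le1+c|X|\mu$ with $c$ real. Together with $E(X)=E(X/k)^k$, this bounds $E$ by a real number on each ball of real radius, in every matrix size. Taylor's formula now gives $E(a)\approx e^a$.

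Let $\Lambda(X,Y)H$ be the upper right block of $E\begin{pmatrix}X&H\\0&Y\end{pmatrix}$. It is $K$-linear in $H$, because the interpolating polynomial does not depend on $H$. Conjugating $\operatorname{diag}(X,Y)$ by $\begin{pmatrix}I&I\\0&I\end{pmatrix}$ shows that

$$E(X)-E(Y)=\Lambda(X,Y)(X-Y).$$

So $E$ is Lipschitz on these balls with real constants, and therefore so is $\Lambda$. Thus $E$ is $K$-differentiable with derivative $\Lambda(X,X)$. Iterating, every partial derivative is an entry of $E$ at a larger block-triangular matrix. At a real nilpotent $X$, that matrix is again real and nilpotent, so (2) is the finite exponential series. Hence $F^E$ and $F$ have the same Taylor series at the origin.

Put $J=\partial_yF(0,0)$. For small real $\rho'$, then small real $\rho$, and $x$ over $K$ with $|x|\le2\rho$, the map $y\mapsto y-J^{-1}F^E(x,y)$ contracts the ball $|y|\le\rho'$ over $K$ into its interior. A point of minimal displacement is its unique fixed point $y^N(x)$. By conjugation symmetry, this point lies over $N$ when $x$ does. Implicit differentiation shows that $y^N$ is $K$-differentiable to all orders and has the Taylor series of $y$.

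The functions

$$f_1=\frac1{1+x^2},\qquad f_2=E(f_1),\qquad f_3=\frac{\operatorname{Im}E(if_1)}{\operatorname{Re}E(if_1)}$$

form a Pfaffian chain on $N$, and they define $E$ on the unit disc. So the E-field is o-minimal by (F2). If $G(x,y(x))\equiv0$ and $|x|\le\rho$, then $s\mapsto G(sx,y^N(sx))$ is $K$-differentiable on $|s|<2$ and has zero Taylor series at $0$. It vanishes at $s=1$ by (F3). ∎

Drift models are not yet known to be o-minimal, so they need a different argument. It uses the following consequence of Ax's theorem, of a kind familiar from [11, 12].

**Lemma 12 (Prescribing Derivations).** *Let $L=k(a,w)$ have characteristic 0, with $a\in L^n$ and $w\in(L^\times)^n$. Define*

$$\omega:\operatorname{Der}_k(L)\to L^n,\qquad \omega(D)=(Dw_j/w_j-Da_j)_j .$$

*Let $(H_m)$ state that $\operatorname{trdeg}_k k(q_l\cdot a,\ w^{q_l}:l\le m)\ge m$ for all linearly independent $q_1,\dots,q_m\in\mathbb Z^n$. Assume $(H_m)$ for all $m<n$. Then $\omega$ is surjective if $(H_n)$ holds, and injective otherwise.*

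*Proof.* Let $\Delta=\ker\omega$ have dimension $r$ and field of constants $L_0$. Let $m$ be the rank of the lattice of $q\in\mathbb Z^n$ with $q\cdot a\in L_0$. For these $q$, also $w^q\in L_0$.

Choose $n-m$ of the $a_j$ that are independent modulo $L_0$. A derivation in $\Delta$ that kills them kills all of $a$ and $w$. So (F1) gives $\operatorname{trdeg}_{L_0}L\ge n-m+r$. If $(H_m)$ holds, then

$$\dim\operatorname{Der}_k(L)=\operatorname{trdeg}_kL\ge n+r.$$

This proves surjectivity under $(H_n)$. If $r>0$, then $m<n$, so the same inequality holds and implies $(H_n)$. ∎

**Lemma 13 (Drift Preserves Identities).** *Every drift model is regular.*

*Proof.* Fix a presentation and a complex ball $U$ around $0$ on which $y(x)$ is holomorphic and $\partial_yF(x,y(x))$ is invertible. Put $Z(x)=X(x,y(x))$.

Fix $a\in U$, and let $b_1,\dots,b_p$ be the distinct eigenvalues of $Z(a)$. For a matrix $Z$ near $Z(a)$, let $\Pi_j(Z)$ be the holomorphic spectral projection for the eigenvalues near $b_j$. Put

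$$\exp_\tau Z=\sum_je^{\tau_j}\,\Pi_j(Z)\exp Z .$$

For $x$ in a small ball $U_1$ around $a$ and small $\tau$, let $y(x,\tau)$ be the unique solution of $P(x,y,\exp_\tau X(x,y))=0$ near $y(a)$. Let $\Theta\subseteq\mathbb C^p$ consist of the vectors that satisfy all homogeneous $\mathbb Q$-linear relations satisfied by $b$.

*Claim.* If $G(x,y(x))\equiv0$, then $G(x,y(x,\tau))=0$ for $x\in U_1$ and small $\tau\in\Theta$.

Choose a ball $U_2\subseteq U_1$ on which the distinct eigenvalues $\lambda_l(x)$ of $Z(x)$ are holomorphic and have constant multiplicities $n_l$. Say $\lambda_l$ is near $b_{j(l)}$. Suppose $\sum q_l\lambda_l$ is a constant $c$, with $q_l\in\mathbb Z$. Consider

$$\prod_\mu\Big(c-\sum_lq_l\mu_l\Big),$$

where each $\mu_l$ ranges independently over the eigenvalues of $Z(x)$, with multiplicity. By symmetry, this product is holomorphic on $U$. It vanishes on $U_2$, hence at $0$. As $Z(0)$ is nilpotent, $c=0$.

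Now let $\mu_l$ range only over the eigenvalues near $b_{j(l)}$. This product is holomorphic on $U_1$ and vanishes on $U_2$. Evaluating it at $a$ gives $\sum q_lb_{j(l)}=0$. Thus $\sum q_l\tau_{j(l)}=0$ for all $\tau\in\Theta$.

Fix $\tau\in\Theta$. A $\mathbb Q$-basis among the $\lambda_l$ is independent modulo constants. With its exponentials, it therefore satisfies every $(H_m)$ over $\mathbb C$, by (F1) for the partial derivatives. Lemma 12 and extension of derivations give a $\mathbb C$-derivation $D$ of $\mathbb C(x,y,\lambda,w)$, where $w_l=e^{\lambda_l}$, such that

$$Dw_l/w_l-D\lambda_l=\tau_{j(l)} \tag{4}$$

on the basis. By the relations just found, (4) holds for every $l$.

View $D$ as a rational vector field on the Zariski closure $V$ of

$$\{(x,y(x),\lambda(x),w(x)):x\in U_2\}.$$

Wherever the $\lambda_l$ are distinct, the following algebraic identities hold on $V$:

- $G(x,y)=0$;
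- $\det(\zeta-X(x,y))=\prod_l(\zeta-\lambda_l)^{n_l}$;
- $P(x,y,M)=0$, where $M$ is the expression (2) with $w_l$ in place of $E(\lambda_l)$. This expression is rational in $X,\lambda,w$.

Shrink $U_2$ so that its image consists of smooth points of $V$ at which $D$ is regular. Start at the point over $x$ and follow $D$ for a small complex time $\varepsilon$. By (4), the resulting point $(x_\varepsilon,y_\varepsilon,\lambda_\varepsilon,w_\varepsilon)\in V$ satisfies

$$w_{\varepsilon,l}=\exp(\lambda_{\varepsilon,l}+\varepsilon\tau_{j(l)}).$$

So $M=\exp_{\varepsilon\tau}X$ at this point. Hence $y_\varepsilon=y(x_\varepsilon,\varepsilon\tau)$, and $G(x_\varepsilon,y(x_\varepsilon,\varepsilon\tau))=0$. The map $(x,\varepsilon)\mapsto(x_\varepsilon,\varepsilon)$ is locally invertible at $\varepsilon=0$. Thus $G(x,y(x,\varepsilon\tau))$ vanishes on an open set of pairs $(x,\varepsilon)$. Analytic continuation proves the claim.

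Now consider $(R,E_\delta)$. For $Z\approx Z(a)$, formula (2) and transfer give $E_\delta(Z)=\exp_\tau Z$ with $\tau_j=\delta(b_j)$. The same computation gives $E_\delta(Z)\approx\exp Z$ for every finite matrix. Since $\delta$ is additive, $\tau$ satisfies the equations of $\Theta$.

For small $\rho'$, choose $\rho$ so that the closed $\rho$-ball lies in $U$ and, for real $|x|\le\rho$, the only real solution with $|y|\le\rho'$ is $y(x)$, with $|y(x)|<\rho'$. Let $x$ over $R$ have $|x|\le\rho$, and take $a=\operatorname{st}x$. By taking standard parts, any solution of $F^{E_\delta}(x,y)=0$ with $|y|\le\rho'$ is infinitely close to $y(a)$. By transfer there is exactly one such solution over $R[i]$, namely $y(x,\tau)$. It lies over $R$ by conjugation symmetry, and it satisfies $G=0$ by the claim. ∎

### 3.3 Comparing Regular E-fields

A *$W$-field* is an ordered field $N\supseteq\mathbb R$ with functions $f^N:\mathfrak m^n\to f(0)+\mathfrak m$ for $f\in W_n$. The assignment $f\mapsto f^N$ must preserve constants, coordinates, sums, products and composition. $W$-subfields contain $\mathbb R$, and $W$-embeddings fix $\mathbb R$ and preserve the order. Every $R\succeq\mathbb R_{\rm an}$ is a $W$-field.

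A regular E-field is a $W$-field too. For infinitesimal $x$, each presentation has a unique infinitesimal solution $y^N(x)$, and we set $f^N(x)=G(x,y^N(x))$. To see that this is well defined, combine two presentations of $f$ and apply Definition 10(2). The required identities follow by combining presentations as in Lemma 9. For $u,v\in\mathfrak m$,

$$E(u+iv)=\exp^N(u)\,(\cos^Nv+i\sin^Nv). \tag{5}$$

On a drift model, this $W$-structure is the one inherited from $\mathbb R_{\rm an}$, because the matrices involved have infinitesimal eigenvalues.

Below, *small* means of cardinality at most $\mathfrak c=|\mathbb R|$, and *saturated* means $\mathfrak c^+$-saturated. The next proof is the elimination argument of Denef and van den Dries [5], restricted to infinitesimals.

**Lemma 14 (Extension).** *Let each of $N_1,N_2$ be a saturated regular E-field or a saturated elementary extension of $\mathbb R_{\rm an}$. Let $B\subseteq B'$ be small $W$-subfields of $N_1$. Every $W$-embedding $\iota:B\to N_2$ extends to $B'$.*

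*Proof.* Take finitely many $f_j(x,y)\in W$, an infinitesimal tuple $a$ in $B$, and an infinitesimal $n$-tuple $b$ in $N_1$. We claim that some infinitesimal tuple $b'$ in $N_2$ satisfies

$$\operatorname{sign}f_j(\iota a,b')=\operatorname{sign}f_j(a,b)\quad\text{for all }j.$$

We induct on $n$. The case $n=0$ is clear.

Let $f=\sum_If_I(x)y^I$ be one of the germs. Division by coordinates shows that $f_I\in W$ and that $f-\sum_{|I|<k}f_Iy^I\in(y)^kW$ for all $k$. Choose $d$ so that the $f_I$ with $|I|<d$ generate the ideal $\mathcal J$ of all the $f_I$. By Krull's intersection theorem, $f-\sum_{|I|<d}f_Iy^I\in\mathcal J\,(y)^dW$. Hence

$$f=\sum_{|I|<d}f_I(x)\big(y^I+g_I(x,y)\big),\qquad g_I\in(y)^dW.$$

If all these $f_I(a)$ vanish, then $f(a,\cdot)$ and $f(\iota a,\cdot)$ vanish, and we discard $f$. Otherwise put $c=\max_{|I|<d}|f_I(a)|$ and write $f_I(a)/c=r_I+a_I$. Here the $r_I$ are real and not all zero, and the $a_I\in B$ are infinitesimal. Replace $f$ by $\sum(r_I+x_I)(y^I+g_I)$, with new parameters $x_I=a_I$. This changes no signs on either side, and it ensures $f(0,y)\not\equiv0$.

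After a real linear change of $y$, Weierstrass preparation lets us assume that all $f_j$ are Weierstrass polynomials in $y_n$. By Tarski's theorem, whether some $y_n$ gives the required signs depends only on the signs of finitely many polynomials in their coefficients. The induction hypothesis supplies $b'_1,\dots,b'_{n-1}$ matching those signs, so a suitable $b'_n\in N_2$ exists. All roots of the Weierstrass polynomials are infinitesimal, so $b'_n$ can be taken infinitesimal. This proves the claim.

By saturation, $\iota$ extends to a map from the infinitesimals of $B'$ to those of $N_2$ that preserves the signs of all $W$-functions. Extend it to finite elements by fixing $\mathbb R$, and then to quotients. The result is a $W$-embedding. ∎

**Lemma 15 (Elementary Maps).** *Let $(N_1,E_1)$ and $(N_2,E_2)$ be saturated regular E-fields. Let $\iota:B\to N_2$ be a $W$-embedding of a small $W$-subfield of $N_1$. Suppose $E_1(a)\in B[i]$ and $\iota E_1(a)=E_2(a)$ for all $a\in\mathbb C$. Then $\iota$ is elementary in the language of E-fields.*

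*Proof.* By Lemma 14, such embeddings form a back-and-forth system. Each commutes with $E$, by (5) and the identity $E(a+h)=E(a)E(h)$ for $a\in\mathbb C$ and infinitesimal $h$. ∎

*Proof of Theorem 7.* (a) Let $N$ be a saturated elementary extension of a drift model. It is regular by Lemma 13. Let $S\subseteq N$ be definable. Choose a small $W$-subfield $B$ containing the parameters of $S$, with $E(\mathbb C)\subseteq B[i]$.

By Lemma 14, there is a $W$-embedding $\iota$ of $B$ into a saturated $R\succeq\mathbb R_{\rm an}$. Applying the lemma to $\iota^{-1}$, we may enlarge $B$ so that $\iota B$ is an elementary substructure of $R$.

Suppose $b_1,b_2\in N$ realize the same cut over $B$. Extend $\iota$ to both. Their images have the same type over $\iota B$, by o-minimality of $\mathbb R_{\rm an}$. So the $W$-fields generated over $B$ by $b_1$ and by $b_2$ are isomorphic over $B$, with $b_1\mapsto b_2$. By Lemma 15, $b_1\in S$ if and only if $b_2\in S$. By saturation, $S$ is a finite union of points and intervals. Thus $N$ is o-minimal, and so is the drift model.

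(b) We may assume that $N$ is saturated. A maximal subfield of its finite elements is then a copy of $\mathbb R$, and $N$ is regular by Lemma 11. Choose a small $W$-subfield $B$ containing $c$, with $E(\mathbb C)\subseteq B[i]$, and a $W$-embedding $\iota:B\to R\succeq\mathbb R_{\rm an}$. Since $E(a)\approx e^a$, the formula

$$\delta(a)=\log\big(e^{-a}\,\iota E(a)\big)$$

defines a drift, and $E_\delta(a)=\iota E(a)$ on $\mathbb C$. Apply Lemma 15 to $\iota$, viewed as a map into a saturated elementary extension of $(R,E_\delta)$. Take $c'=\iota c$. ∎

*Proof of Theorem 5.* By Gödel's completeness theorem and Proposition 6, a bounded formula has a bounded proof exactly when it holds in all definably complete E-fields. By Theorem 7, these are the drift models up to elementary equivalence. ∎

## 4 Proving Properties Beyond Openness

### 4.1 Full Completeness

**Theorem 16 (Completeness of Bounded Formulas).** *Every valid bounded formula has a bounded proof if and only if Schanuel's conjecture holds.*

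*Proof.* **SC implies completeness.** Let $N$ be a saturated elementary extension of a drift model $(R,E_\delta)$. We seek a field embedding $\sigma:\mathbb R\to N$ with

$$E(\sigma a)=\sigma(e^a)\qquad\text{for all }a\in\mathbb R\cup i\mathbb R.$$

By saturation, it suffices to satisfy in $R$ finitely many of these conditions, together with finitely many of the equations saying that $\sigma$ is a ring homomorphism.

Choose $\mathbb Q$-independent reals $a_1,\dots,a_p$ such that all the exponents involved are integer combinations of

$$z=(a_1,\dots,a_p,\ ia_1,\dots,ia_p).$$

Put $w=e^z$. Let $L\subseteq\mathbb R$ be a finitely generated field containing all the reals involved, with $z,w$ over $L[i]$. Let $u\in\mathbb R^d$ be a transcendence basis of $L$. Each $g\in L[i]$ is the value at $u$ of a unique analytic germ $\tilde g$ that is algebraic over the rational functions with rational coefficients. For every $u'\approx u$ in $R^d$, the map $g\mapsto\tilde g(u')$ is a field embedding.

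Near $u$, define

$$\Psi=\big(\log(\tilde w_je^{-\tilde z_j})\big)_j,\qquad\Psi(u)=0.$$

This germ takes values in $\mathbb R^p\times(i\mathbb R)^p$, because $|w_j|^2=1$ is an algebraic relation for $j>p$. Its Jacobian at $u$ is the matrix of $\omega$ on the derivations $\partial/\partial u_k$.

SC gives every $(H_m)$ for $(z,w)$ over $\mathbb Q$. By Lemma 12 and extension of derivations, the Jacobian has rank $2p$. Each row is real or purely imaginary, so $\Psi$ is a real submersion. The vector $(\delta(z_j))_j$ lies in $\mathfrak m^p\times(i\mathfrak m)^p$. By transfer, it equals $\Psi(u')$ for some $u'\approx u$. This says that $\tilde w_j(u')=E_\delta(\tilde z_j(u'))$ for all $j$, as required.

So $\sigma$ exists. By Theorem 7(a) and Lemma 11, $N$ is regular for the subfield $\sigma(\mathbb R)$. Apply Lemma 15 with $B=\sigma(\mathbb R)$ to $N$ and a saturated drift model with $\delta=0$. It gives $N\equiv(\mathbb R,\exp)$ as E-fields. Hence every valid bounded formula holds in every drift model, and Theorem 5 applies.

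**Completeness implies SC.** Let $z\in\mathbb C^n$ be a counterexample to SC with $n$ minimal. Let $V\subseteq\mathbb C^{2n}$ be the $\mathbb Q$-Zariski closure of $(z,e^z)$, so $\dim V<n$. This generic point is smooth. Its tangent space is spanned by the vectors $(Dz,De^z)$, for derivations $D$ of $\mathbb Q(z,e^z)$.

By minimality and Lemma 12, $\omega$ is injective. Therefore

$$\Psi(z',w')=\big(\log(w'_je^{-z'_j})\big)_j$$

embeds a neighborhood of $(z,e^z)$ in $V$ as a complex submanifold $\Sigma\ni0$ of $\mathbb C^n$, of dimension less than $n$. In particular, for a small closed rational box $\mathcal B$ around $z$, the true sentence

$$\exists z'\in\mathcal B\quad(z',E(z'))\in V \tag{6}$$

has $z$ as its only witness over $\mathbb C$. By Proposition 6, (6) can be written as a bounded formula.

The $z_j$ are independent, so some additive $\eta:\mathbb C\to\mathbb C$ has $(\eta(z_j))_j\notin T_0\Sigma$. Write $\eta=\eta_1+i\eta_2$, where

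$$\eta_1(a)=\tfrac12\big(\eta(a)+\overline{\eta(\bar a)}\big),\qquad \eta_2(a)=\tfrac1{2i}\big(\eta(a)-\overline{\eta(\bar a)}\big).$$

Both maps commute with conjugation, and $T_0\Sigma$ is a complex subspace. So we may assume that $\eta$ itself commutes with conjugation.

Take the drift $\delta=\varepsilon\eta$, with $\varepsilon>0$ infinitesimal. A witness $z'$ for (6) in this model has $\operatorname{st}z'=z$. Then

$$\Psi(z',E_\delta(z'))=\varepsilon\,(\eta(z_j))_j$$

lies in the extension of $\Sigma$, which forces $(\eta(z_j))_j\in T_0\Sigma$. This is a contradiction. So (6) is valid but fails in a drift model, and it has no bounded proof. ∎

The restriction to bounded formulas is necessary. Multiplication is definable by Proposition 6, and a rotation over unbounded time defines $2\pi\mathbb N$, hence $\mathbb N$. The valid formulas of the unrestricted linear fragment are therefore not recursively enumerable (compare [16]).

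The argument also gives a converse to a theorem of Berarducci and Gallinaro [3].

**Corollary 17 (Restricted Real Exponentiation).** *The theory of definably complete ordered fields with a function $\mathrm e$ on $(-1,1)$ satisfying $\mathrm e'=\mathrm e$ and $\mathrm e(0)=1$ is complete if and only if SC holds for real tuples.*

*Proof.* The "if" direction is proved in [3]. For the converse, apply the preceding argument to a shortest real counterexample, with $z'$ in (6) restricted to be real. By Theorem 7(a), the resulting drift model has a reduct that satisfies the theory and refutes a true sentence. ∎

### 4.2 Unconditional Completeness

*Open formulas* are generated from LRA formulas that define open sets by $\land$, $\lor$, $\exists$, and the following constructs:

- $\forall x\,(C(x)\to\psi)$, with $C\in\mathrm{LRA}$ compact;
- $\forall t\,(t=0\to[\alpha_A\,\&\,Q\land t\le T]\psi)$, with $Q$ closed;
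- $\exists t\,(t=0\land\langle\alpha_A\,\&\,Q\land t\le T\rangle\psi)$, with $Q$ open.

**Theorem 18 (Completeness of Nested Open Properties).** *Every true open sentence has a bounded proof.*

*Proof.* We show by induction that an open formula true at a real state is true at all infinitely close states of every drift model. The base case and the connectives are immediate. For $\exists$, keep the real witness. For $\forall$ over a compact set, take standard parts.

For the modalities, use $E_\delta(sA)u\approx e^{(\operatorname{st}s)A}\operatorname{st}u$. A real run in an open domain yields a drifted run of the same duration in that domain. The standard part of a drifted run in a closed domain is a real run in that domain. In both cases the endpoints are infinitely close, so the induction hypothesis applies. Theorem 5 concludes the proof. ∎

Taking one modality recovers the safety and liveness theorems of [20]. The next two results have no topological hypothesis.

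**Theorem 19 (Completeness on Short Horizons).** *Let $\varphi$ be any bounded formula, and let $\varphi_T$ result from replacing all its horizons by $T$. There is $T_0>0$ such that, for all rational $T\in(0,T_0]$, the formula $\varphi_T$ is valid if and only if it has a bounded proof.*

*Proof.* Let $\theta(T)$ express the universal closure of $\varphi_T$ in the language of E-fields, with $T\in(0,1]$ as a variable. By o-minimality, $\theta(T)$ has a constant truth value for small real $T$. If that value is false, the claim follows from soundness.

Suppose it is true. The formula applies $E$ only to matrices $sA$ with $0\le s\le T$. For infinitesimal $T$ these are unaffected by drift, so by transfer $\theta(T)$ holds in every drift model. By Theorem 7(b), it holds at every positive infinitesimal of every definably complete E-field. By compactness, the axioms imply $\forall T\in(0,1/k]\ \theta(T)$ for some $k$. ∎

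**Theorem 20 (Completeness of Arbitrary Safety in Low Rank).** *Let $r$ be the dimension of the $\mathbb Q$-span of the eigenvalues of $A$. Suppose that $r\le1$, or that $r=2$ and $A$ is diagonalizable over $\mathbb C$. Then, for arbitrary $C,S\in\mathrm{LRA}$ and $T\in\mathbb Q^+$, the formula*

$$C(x)\land t=0\to[\alpha_A\,\&\,t\le T]\,S(x)$$

*has a bounded proof whenever it is valid. This covers every $2\times2$ matrix and every triangular matrix.*

*Proof.* If $r=0$, then $A$ is nilpotent and drift has no effect. Otherwise put $\gamma(s)=(s,e^{sA})$ if $r=1$, and $\gamma(s)=e^{sA}$ if $r=2$.

The Zariski closure $\Gamma$ of $\gamma$ is a two-dimensional algebraic group defined over $\mathbb Q$. It is obtained from the spectral formula for $e^{sA}$ by letting the $e^{s\lambda}$ vary subject only to the multiplicative relations induced by integer relations among the eigenvalues. Since $E_\delta$ is a homomorphism, the drifted curve also lies in $\Gamma$.

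Let $\Sigma\subseteq\Gamma(\mathbb R)$ be defined by "$0\le s\le T\to gC\subseteq S$" if $r=1$, and by "$gC\subseteq S$" if $r=2$, where $g$ is the matrix coordinate. This set is semialgebraic over $\mathbb Q$. We claim that $\gamma(s_0)$ is interior to $\Sigma$ in $\Gamma(\mathbb R)$ for $0<s_0\le T$.

Suppose instead that it is a boundary point. Then it has transcendence degree at most 1. It is not algebraic, by the Hermite–Lindemann theorem if $r=1$ and the Gelfond–Schneider theorem if $r=2$. So it is a generic point of a $\mathbb Q$-irreducible curve $Z$. Near that point, membership in $\Sigma$ is constant on $Z$ and on each side of $Z$.

The curve $\gamma$ crosses $Z$ transversally. Otherwise the vector field generating $\gamma$, which is defined over $\mathbb Q$, would be tangent to $Z$ at a generic point and hence everywhere. That would force $\gamma\subseteq Z$, contradicting $\dim\Gamma=2$.

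If $r=2$, then $s_0<T$, because $\gamma(T)$ has transcendence degree 2 by the Lindemann–Weierstrass theorem. In both cases, therefore, $\gamma(s)\in\Sigma$ for all $s$ near $s_0$. So $Z$ and both of its sides lie locally in $\Sigma$. This contradiction proves the claim.

In a drift model, safety at infinitesimal times holds by transfer. At any other time $s\le T$, the drifted point is infinitely close to the interior point $\gamma(\operatorname{st}s)$, so it lies in the extension of $\Sigma$. Apply Theorem 5. ∎

**Example 21 (Tangential Contact).** Theorem 20 gives a proof in the linear fragment of

$$x_1=x_3\land x_2=0\land x_3\ge0\land t=0\ \to\ [x_1'=-x_2,\ x_2'=x_1,\ x_3'=0,\ t'=1\ \&\ t\le2]\ x_2\le x_3 .$$

The initial set is unbounded, the postcondition is closed, and every trajectory touches its boundary at time $\pi/2$.

## 5 Related Work

**Axiomatization of Differential Equations.** The starting point is [20], which builds on the completeness of differential invariants [19]. With polynomial arithmetic, dL is complete for open properties of compact initial value problems [17], for robust reachability of hybrid systems [1], and for robust safety that permits boundary contact at time zero [18]. Those results treat nonlinear dynamics, which this article does not, but they keep a robustness hypothesis. Theorem 18 is a linear counterpart of the open-property results in [1, 17]. Flow principles related to those of Appendix A are derived for nonlinear dL in [17].

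**Linear Differential Equations.** Chonev, Ouaknine and Worrell [4] decide bounded hyperplane reachability under SC. Classical transcendence theorems give unconditional decision procedures in special cases [13], and Theorem 20 uses them in the same spirit. These decision procedures do not by themselves give proofs in a prescribed calculus.

**Exponential Fields.** Macintyre and Wilkie [12] proved that real SC implies decidability of the real exponential field. The closest work to Theorem 16 is [3], which shows that real SC makes definable completeness and $\exp'=\exp$ a complete axiomatization. The idea of using SC to lift the residue exponential field into a model comes from there. Linear ODEs also require restricted sine, which [3] does not treat, and the classification by drift models and the converse implication are the additional steps taken here.

Weierstrass systems for restricted exponential and sine go back to van den Dries [6], and Section 3.3 follows the methods of [5, 7]. Deducing preparation from division by a generic polynomial is classical. Matrix exponentials appear in Definition 8 because germs implicitly defined from the scalar exponential are not closed under division [10].

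## 6 Conclusion

Bounded proofs establish exactly those bounded properties of linear ODEs that are stable under infinitesimal drift. Openness and compactness are one sufficient condition for this stability. Every valid bounded property is stable if and only if Schanuel's conjecture holds. The proofs guaranteed here can be found by enumeration, but the arguments give no useful bound on their size. Obtaining such bounds, and extending the characterization to polynomial ODEs, are left for future work.

## A Axiomatization

*Proof of Proposition 3.* Axiom names are those of [20, Appendix A]. Write $z=(x,t)$, $\alpha$ for $\alpha_A$, $\bar\alpha$ for the reversed ODE, and $t_w$ for the clock of a state $w$. Let $z\leadsto_Qw$ abbreviate $\langle\alpha\,\&\,Q\rangle z=w$, with bound variables renamed apart. We omit $Q$ when it is true. The modal axioms, B′ and Dadj derive

$$\langle\alpha\,\&\,Q\rangle\psi(z)\leftrightarrow\exists w\,(z\leadsto_Qw\land\psi(w)),\qquad \langle\bar\alpha\,\&\,Q\rangle\psi(z)\leftrightarrow\exists w\,(w\leadsto_Qz\land\psi(w)).$$

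We may therefore argue in first-order logic about successors and predecessors. Axiom [&] becomes

$$z\leadsto_Qw\ \leftrightarrow\ z\leadsto w\land\forall v\,\big(v\leadsto w\land t_v\ge t_z\to Q(v)\big). \tag{7}$$

By dC, $z\leadsto w$ implies $z\leadsto_Qw$ whenever $Q$ holds at all successors of $z$, or at all predecessors of $w$.

*Existence.* By DX, $z\leadsto z$. By dI, $z\leadsto w$ implies $t_z\le t_w$. The solution axiom proves $s\ge t\to\langle t'=1\rangle t=s$, and DG adds $x'=Ax$. So every state has a successor at every later time.

*Uniqueness.* Let $w_1,w_2$ be successors of $z$ at time $s$. The formula

$$Q_j(v)\equiv t_v<t_{w_j}\lor v=w_j$$

is a valid LRA invariant of $\bar\alpha$, so it provably holds at all predecessors of $w_j$. Hence $z\leadsto_{Q_j}w_j$. Uniq gives $\langle\alpha\,\&\,Q_1\land Q_2\rangle t=s$, and dW gives $w_1=w_2$. Exchanging $\alpha$ and $\bar\alpha$ shows that every state also has exactly one predecessor at each earlier time.

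*(Fun) and (Sol).* Let $z(s)$ be the successor of $(u,0)$ at time $s$, and let $0\le r\le s$. The formula $Q(v)\equiv(t_v=r\to v=z(r))$ holds at all successors of $z(0)$, so $z(0)\leadsto_Qz(s)$. By (7), the predecessor of $z(s)$ at time $r$ is $z(r)$. For arbitrary $Q$, (7) now reads

$$z(r)\leadsto_Qz(s)\ \leftrightarrow\ \forall r'\in[r,s]\ Q(z(r')). \tag{8}$$

This gives both schemata.

*(Prod).* Apply DGi to $[\alpha](t=s\to x=v)$ for each factor.

*(Mon).* Rule dI proves $e\ge c\to[\alpha\,\&\,\dot e\ge0]\,e\ge c$ for a fresh variable $c$. Apply this at $z(r)$ and use (8).

*(Ct).* Suppose $e(z(s))>0$. Axiom Cont for $\alpha$ and $\bar\alpha$ gives states $w^\pm\ne z(s)$ with

$$w^-\leadsto_{e>0}z(s)\leadsto_{e>0}w^+ .$$

By uniqueness, $t_{w^-}<s<t_{w^+}$. By (7), $e>0$ along the trajectory between these times. Taking $e=\pm(x_j-c)$, with $c$ a variable, proves continuity.

*(Sup).* For the ODE $t'=1$ alone, (7) turns RI into the following principle. A formula $P$ holds on $[a,\infty)$ provided that, whenever $y\ge a$ and $P$ holds on $[a,y)$, it holds on $[y,y']$ for some $y'>y$.

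Suppose a nonempty definable set $S$ has no least upper bound. Let $P(t)$ say that $t$ is not an upper bound of $S$, and choose $a$ with $P(a)$. If $P$ holds on $[a,y)$, then $y$ is not an upper bound, since it would be the least one. So $P$ holds at $y$ and slightly beyond. Hence $P$ holds on $[a,\infty)$, and $S$ is unbounded. ∎

## B Proofs

*Proof of Proposition 6.* In a definably complete E-field, $s\mapsto E(sA)u$ solves $x'=Ax$ by (2). The five schemata follow, with (Mon) given by the mean value theorem.

Conversely, let $N$ be a model of the axioms. It is a definably complete ordered $\mathbb Q$-vector space with an element $1>0$. Its only definable convex subgroups are $0$ and $N$, since the supremum $c>0$ of any other would satisfy $2c=c$.

*Rigidity.* Let $\mathcal L$ be the ring, under composition, of differences of definable nondecreasing additive maps $N\to N$. We show that $f\in\mathcal L$ is determined by $f(1)$. Suppose $f(1)=0$, and put $c=\sup_{[0,1]}|f|$. For $x\in[0,1]$, one of $2x$ and $2x-1$ lies in $[0,1]$, so $2|f(x)|\le c$. Hence $c=0$. The set of $x$ such that $f$ vanishes on $[-|x|,|x|]$ is then a nonzero definable convex subgroup. So $f=0$.

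*Multiplication.* Let $m_s(q)$ be the $p$-coordinate at time $s$ of the flow of $p'=q,\ q'=0$ from $(0,q)$. By (Mon), $q$ stays constant, $m_s(q)\ge0$ for $q\ge0$, and $m_s(1)=s$. Applying (Prod) to three copies, and (Mon) to $\pm(p_1+p_2-p_3)$, shows that $m_s$ is additive. So $m_s\in\mathcal L$, and rigidity gives

$$m_r+m_s=m_{r+s},\qquad m_1=\mathrm{id}.$$

For $0<s\le1$, it follows that $|m_s(q)|\le|q|$, so $m_s$ is continuous. Its kernel and image are definable convex subgroups, so it is bijective.

Let $q>1$. The map $s\mapsto m_s(q)$ is additive and nondecreasing on $[0,1]$. Its infimum over $s>0$ is at least twice itself, so it is $0$, and the map is continuous. It therefore takes the value $1$ at some $s>0$. Put $m_q=m_s^{-1}$. For every $q>0$, also put $m_{-q}=-m_q$.

We now have a definable family $m_q\in\mathcal L$ with $m_q(1)=q$ for all $q\in N$. The product $q\cdot r=m_q(r)$ identifies $N$ with $\mathcal L$ and makes it an ordered division ring. For $r\ge0$, the map $q\mapsto m_q(r)$ lies in $\mathcal L$ and sends $1$ to $r$, so it equals $m_r$. Thus $N$ is a field. It is real closed by the intermediate value theorem.

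*The differential equation.* Let $x(s)=\Phi_A(u,s)$, and suppose $(Ax)_j\le q$ on $[r,s]$. Apply (Mon) to $p-x_j$ in the product with $p'=q,\ q'=0$. This gives

$$x_j(s)-x_j(r)\le q\,(s-r).$$

Lower bounds follow in the same way. Together with (Ct), these inequalities prove $x'=Ax$.

Definable solutions of a linear ODE are determined by their value at one point. Indeed, on a sufficiently short interval of rational length containing a zero of a solution, the mean value theorem bounds the maximum of its norm by half of itself.

*The exponential.* Let $e_1$ and $e_2$ be the flows from $1$ of $x'=x$ and of the rotation $x'=ix$ on $K=N^2$. By uniqueness, they never vanish and satisfy $e_j(r+s)=e_j(r)e_j(s)$. Also $|e_2|=1$, because $|e_2|^2$ has derivative zero. Put $e_j(-s)=1/e_j(s)$ and

$$E(a+ib)=e_1(a)\,e_2(b).$$

This makes $N$ an E-field. It is definably complete, since its operations are definable in the given model, and the defining formulas do not depend on the model. Finally, $E(sA)u$ and $\Phi_A(u,s)$ solve the same initial value problem, so they agree. ∎
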